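\documentclass[a4paper, 11pt]{amsart}

\usepackage{enumitem, amsmath, amssymb, amsthm, booktabs, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pd}{\partial}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\triangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lev}{\widetilde{\operatorname{ev}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
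\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}

\begin{document}

\title{Floer cohomology of Platonic Lagrangians as a volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's computation of the self-Floer cohomology of the four Platonic Lagrangians $\SU(2)/\Gamma$. The order of the integral Floer cohomology is read off from the volume enclosed by a surface in $S^3$ made of pairs of index $2$ discs, and this volume is found by an elementary integration. No index $4$ disc has to be constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $C$ be the vertex set of an equilateral triangle on a great circle of the Riemann sphere, or of a regular tetrahedron, octahedron or icosahedron. The four cases are written $\tri$, $T$, $O$ and $I$. Regard $C$ as a binary form up to scale. The closure of its $\SL(2,\C)$-orbit is then a smooth Fano threefold $X_C$, in which its $\SU(2)$-orbit is a monotone Lagrangian $L_C$.

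The first of these Lagrangians was found by Chiang \cite{Ch}, and its self-Floer cohomology was computed by Evans and Lekili \cite{EL}. Smith \cite{Sm} computed it in all four cases. His proof doubles discs using a partially defined antiholomorphic involution, evaluates part of the closed--open map, develops transversality for the pearl complex with the integrable complex structure, and enumerates the index $4$ discs through well-chosen pairs of points. For the icosahedron there are eight such discs, six of which are found by computer algebra, and their signs have to be compared.

To our knowledge this has been the only proof for $T$, $O$ and $I$. We give another, which needs none of these steps. Instead of counting index $4$ discs through one pair of points, we compute the \emph{average} count over all pairs. This is much easier, and it determines the Floer cohomology.

\subsection{Outline of the paper}

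We prove both main theorems of \cite{Sm}. Floer cohomology is $\Z/2$-graded throughout, and each $L_C$ carries an arbitrary orientation and spin structure.

\begin{mthm}[Smith]\label{thmPrimes}
Let $k$ be a field. The group $HF^*(L_C,L_C;k)$ vanishes unless $k$ has characteristic $5$ when $C=\tri$, or characteristic $2$ when $C$ is $T$, $O$ or $I$.
\end{mthm}

\begin{mthm}[Smith]\label{thmHF}
In all four cases $HF^1(L_C,L_C;\Z)=0$, and there are ring isomorphisms
\begin{align*}
HF^0(L_\tri,L_\tri;\Z)&\cong\Z/(5), & HF^0(L_T,L_T;\Z)&\cong\Z/(4),\\
HF^0(L_O,L_O;\Z)&\cong\Z[x]/(2,x^2+x+1), & HF^0(L_I,L_I;\Z)&\cong\Z/(8).
\end{align*}
Over a field $k$ of the characteristic named in Theorem~\ref{thmPrimes}, the spaces $HF^0(L_C,L_C;k)$ and $HF^1(L_C,L_C;k)$ both have dimension $1$ for $C=\tri,T,I$, and both have dimension $2$ for $C=O$.
\end{mthm}

Section~\ref{secSetup} fixes notation and states the results that we quote. In Section~\ref{secDiscs} we list the index $2$ discs and prove a Schwarz lemma, which bounds the boundary length of any holomorphic disc in terms of its index.

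In Section~\ref{secPearl} we show that the order of $HF^0$ is $|H_1(L_C)|\cdot|\kappa|$, for a rational number $\kappa$. This number is the count of index $4$ discs through two points, corrected by a linking number. The linking number has mean zero because the vertices of $C$ sum to zero. So $\kappa$ is the mean of the uncorrected count.

In Section~\ref{secVolume} we lift this count to a function on the universal cover $S^3$ of $L_C$. It jumps across an explicit closed surface, swept out by pairs of index $2$ discs, and the Schwarz lemma makes it vanish near the antipode of the base point. It is therefore the winding number of the surface, and its integral is the enclosed volume. The outcome is a single formula for $\kappa$ in terms of the angles between the vertices of $C$ (Proposition~\ref{propFormula}), from which the theorems follow.

\subsection{Sources of the ideas}

The classification of index $2$ discs is due to Evans and Lekili \cite{EL}. We reprove it using the logarithmic derivative, which was used in this setting by Hitchin \cite{Hit} and Smith \cite{Sm}. The step identifying the ring for $C=O$ with $\F_4$ is taken from \cite{Sm}. Both \cite{EL} and \cite{Sm} use explicit Heegaard splittings adapted to the index $2$ discs, whereas we only need one to exist.

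Correcting disc counts by linking numbers goes back to Welschinger \cite{We}, and Sun \cite{Sun} identified the corrected count with the pearl differential for Lagrangian $3$-spheres. The torsion of the pearl complex was studied by Charette \cite{Cha}. For $C=\tri$, our value $|\kappa|=5/4$ agrees up to sign with the two-point open Gromov--Witten invariant that Hollands, Kosloff, Sela, Shu and Solomon \cite{HKSSS} obtain from the open WDVV equations.

Our length bound is a sharp case of the reverse isoperimetric inequality of Groman and Solomon \cite{GS}, and the idea of proving such bounds with plurisubharmonic functions is Duval's \cite{Du}. Lifting disc boundaries to the universal cover is in the spirit of Damian \cite{Da}. The enclosed volume is a Wess--Zumino term, and Lemma~\ref{lemSquare} was suggested by the Polyakov--Wiegmann formula \cite{PW}. We have not seen the averaging argument, or the resulting formula for $\kappa$, elsewhere.

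\section{The Platonic Lagrangians}
\label{secSetup}

\subsection{Notation and basic properties}

View $G=\SU(2)$ as the unit sphere in the quaternions, with its round metric, so that $\vol(G)=2\pi^2$ and $\su$ is the space of imaginary quaternions. A unit vector $a\in\su$ acts on $V=\C^2$ with eigenvalues $\pm i$. Sending $a$ to its $i$-eigenline identifies the unit sphere of $\su$ equivariantly with $\P V$, and $e^{ta}$ rotates this sphere through angle $2t$ about $a$. We thus regard $C$ as a set of unit vectors in $\su$, with
\[
\sum_{a\in C}a=0.
\]
For $a\in C$ choose a unit vector $w_a\in V$ in the corresponding line. Put
\[
v=|C|,\qquad F=\prod_{a\in C}w_a\in S^vV,\qquad o=[F]\in\P S^vV.
\]
Dropping the subscript $C$, we let $X$ be the closure of $\SL(2,\C)\cdot o$ and put $L=G\cdot o$.

We use the following standard facts \cite{MU,AF}, which are collected in \cite[Section 4]{EL}. The variety $X$ is a smooth threefold with $K_X^{-1}\cong\mathcal{O}_X(l)$, and $L$ is Lagrangian for the Fubini--Study form. The stabiliser of $o$ in $\SL(2,\C)$ is the binary symmetry group $\Gamma\subset G$ of $C$. The numerical data are as follows, where $r$ is the order of the rotational symmetry about a vertex.
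\begin{center}
\begin{tabular}{cccccc}\toprule
$C$ & $X$ & $v$ & $r$ & $l$ & $|\Gamma|$\\ \midrule
$\tri$ & $\C\P^3$ & $3$ & $2$ & $4$ & $12$\\
$T$ & quadric & $4$ & $3$ & $3$ & $24$\\
$O$ & $V_5$ & $6$ & $4$ & $2$ & $48$\\
$I$ & Mukai--Umemura $V_{22}$ & $12$ & $5$ & $1$ & $120$\\ \bottomrule
\end{tabular}
\end{center}
In every row
\begin{equation}\label{eqNum}
lv=12\qquad\text{and}\qquad l(v-2)=2r.
\end{equation}
We write $\rho=\pi/r$, so that $e^{\rho a}\in\Gamma$ for $a\in C$.

The group $\Gamma$ acts transitively on $C$, has no element of order $12$, and has abelianisation of order $l$. Hence $L\cong G/\Gamma$ has $H^1(L;\Z)=0$ and $|H^2(L;\Z)|=l$. As $L$ is an orientable rational homology sphere and $c_1(X)$ is a positive multiple of the K\"ahler class, $L$ is monotone and all Maslov indices are even. We give $L$ the metric induced from $G$.

\subsection{The anticanonical section}

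A basis of $\su$ gives three holomorphic vector fields on $X$. Their wedge product is a section $\sigma$ of $K_X^{-1}$, which vanishes exactly off the open orbit $\SL(2,\C)\cdot o$. The three fields frame $TL$, so the Maslov index of a holomorphic disc $u\colon(D,\pd D)\to(X,L)$ is twice the number of zeros of $\sigma\circ u$, counted with multiplicity.

We measure $\sigma$ in the Fubini--Study metric on $\mathcal{O}_X(l)$, and write $\norm{A}$ for the operator norm of a matrix $A$. The symbol $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.

\begin{lem}\label{lemSigma}
For $A\in\SL(2,\C)$ we have
\begin{equation}\label{eqSigma}
|\sigma(Ao)|\asymp\prod_{b\in C}\norm{Aw_b}^{-l}.
\end{equation}
Consequently:
\begin{enumerate}[label=(\roman*)]
\item $|\sigma(Ao)|\cdot\norm{A}^{2r}$ is bounded on $\SL(2,\C)$;
\item if $a\in\su$ is a unit vector and neither $a$ nor $-a$ is in $C$, then $|\sigma(Ao)|\cdot\norm{A}^{12}$ is bounded on the subgroup $e^{\C a}$.
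\end{enumerate}
\end{lem}
\begin{proof}
View $\sigma$ as a function $\hat\sigma$, homogeneous of degree $l$, on the punctured affine cone over $X$. Its divisor is $\SL(2,\C)$-invariant and this group has no non-trivial characters, so $\hat\sigma$ is invariant. Thus $|\sigma(Ao)|=|\hat\sigma(F)|\cdot\norm{AF}^{-l}$. A product of $v$ unit vectors of $V$ is non-zero in $S^vV$, so by compactness its norm is $\asymp1$. This gives \eqref{eqSigma}.

Let $w$ be a unit vector with $\norm{Aw}=\norm{A}$. The singular value decomposition gives
\[
\norm{Aw_b}\geq\max\big\{\norm{A}\cdot|\ip{w_b}{w}|,\ \norm{A}^{-1}\big\}.
\]
The lines $\C w_b$ are distinct, so there is a $\delta>0$, independent of $w$, such that $|\ip{w_b}{w}|\geq\delta$ for all but at most one $b$. Hence $\prod\norm{Aw_b}\geq\delta^{v-1}\norm{A}^{v-2}$, and (i) follows from \eqref{eqNum}.

In case (ii) we can take $w$ in one of the two eigenlines of $a$, and then no $\ip{w_b}{w}$ vanishes. So the exponent $v-2$ improves to $v$.
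\end{proof}

\subsection{Results quoted from Floer theory}

Let $J$ be the standard complex structure of $X$. For $\mu=2,4$ let $\M_\mu$ be the space of $J$-holomorphic discs of index $\mu$, modulo the reparametrisations fixing $\pm1$. Let $\ev_\pm\colon\M_\mu\to L$ be evaluation at $\pm1$. In addition to Gromov compactness for discs \cite{Fr}, we use the following four results.

\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item\label{Freg} \emph{Regularity} \cite[Section 3]{EL}. Every $J$-holomorphic disc on $L$ is regular, because the vector fields from $\su$ span $TL$. So $\M_\mu$ is a manifold of dimension $\mu+2$. It is oriented by the orientation and spin structure of $L$. Each of $\ev_\pm$ is $G$-equivariant, and hence a submersion.

\item\label{Fglue} \emph{Gluing} \cite[Theorem 4.1.2]{BCQS}, \cite[Appendix A.1]{BCEG}; see also \cite[Chapters 7 and 8]{FOOO}. Call the elements of the fibre product $\M_2\times_L\M_2$ \emph{broken discs}. Let $\zeta$ be a path in $L\times L$ which is transverse to $(\ev_-,\ev_+)$ on both $\M_4$ and $\M_2\times_L\M_2$. Then each broken disc over an interior point of $\zeta$ is the limit of exactly one end of the $1$-manifold of elements of $\M_4$ over $\zeta$. The boundary orientation on broken discs agrees with the fibre product orientation, up to a universal sign.

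\item\label{Fpearl} \emph{The pearl complex} \cite{BCQS,BCRU,BCEG,Za}. Fix a Morse--Smale pair on $L$. For a dense set of compatible almost complex structures $J'$, the Morse cochain group $C^*$ carries a differential $\diff=\diff_0+\diff_1+\diff_2$. Here $\diff_j$ has degree $1-2j$, and counts chains of upward flowlines and $J'$-holomorphic discs of total index $2j$. In particular $\diff_0$ is the Morse differential. For $R=\Z$ or a field, the cohomology of $C^*\otimes R$ is $HF^*(L,L;R)$. If the Morse function has a unique local minimum, this represents the unit. The complexes for two choices of data are related by a chain map $\Phi_0+\Phi_1$, where $\Phi_0$ is a Morse continuation map and $\Phi_1$ has degree $-2$.

\item\label{FQH} \emph{Quantum cohomology}, needed only for the ring structure when $C=O$. There is a unital ring homomorphism $QH^*(X;\Z)\to HF^*(L,L;\Z)$ \cite[Section 2.2]{BCEG}. In $QH^*(V_5;\Z)$, with the quantum parameter set to $1$, the class $E$ of a line satisfies $E^2=E+1$ \cite[Section 2.2]{BM}.
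\end{enumerate}

We will never need to determine an overall sign. In orientation statements, $\pm$ denotes a sign which may depend on conventions and on the orientation and spin structure of $L$, but not on any points, vertices or Morse data.

\section{Disc analysis}
\label{secDiscs}

\subsection{Index $2$ discs}

Let $u$ be a holomorphic disc or sphere in $X$ which meets $L$. Away from the finitely many zeros of $\sigma\circ u$, we can locally write $u(z)=A(z)o$, with $A$ a holomorphic map to $\SL(2,\C)$. The map $A$ is unique up to right multiplication by $\Gamma$, so the $\mathfrak{sl}(2,\C)$-valued $1$-form
\[
\alpha\,\diff z=A'A^{-1}\,\diff z
\]
is well-defined. It is characterised by the linear equation $u'=\alpha\cdot u$. Solving this by Cramer's rule shows that $\alpha\,\diff z$ is meromorphic, and that its pole order at any point is at most the vanishing order of $\sigma\circ u$.

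\begin{lem}\label{lemSphere}
A non-constant holomorphic sphere which meets $L$ has Chern number at least $2$.
\end{lem}
\begin{proof}
A non-zero meromorphic $1$-form on $\C\P^1$ has at least two poles, counted with multiplicity. So $\sigma\circ u$ has at least two zeros.
\end{proof}

\begin{lem}[cf.~\cite{EL}]\label{lemIndTwo}
Let $x\in G$. Up to reparametrisation, the index $2$ discs with a boundary marked point mapping to $xo$ are the $v$ discs
\[
z\mapsto x\exp\Big(\frac{\rho\log z}{2\pi i}\,a\Big)o\qquad(a\in C),
\]
marked at $z=1$.
\end{lem}
\begin{proof}
We may take $x=1$. Parametrise an index $2$ disc $u$ so that the marked point is $1$ and the zero of $\sigma\circ u$ is at $0$. Then $iz\alpha(z)$ is holomorphic on $D$. On $\pd D$ it lies in $\su$, since $izu'$ is tangent to $L$ there. It is therefore a constant, which we write as $\tau a/2\pi$ with $|a|=1$ and $\tau>0$. So
\[
u(z)=A(z)o,\qquad A(z)=\exp\Big(\frac{\tau\log z}{2\pi i}\,a\Big),\qquad e^{\tau a}\in\Gamma.
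\]
Conversely, any such $a$ and $\tau$ define a holomorphic disc. It extends over $0$ because each line $A(z)\,\C w_b$ has a limit there.

As $z\to0$ we have $\norm{A(z)w_b}\asymp|z|^{-\tau/2\pi}$ if $b\neq a$, and $\norm{A(z)w_b}=|z|^{\tau/2\pi}$ if $b=a$. By \eqref{eqSigma} and \eqref{eqNum}, $\sigma\circ u$ therefore vanishes to order $r\tau/\pi$ if $a\in C$, and to order $6\tau/\pi$ if $a\notin C$. In the first case the order is $1$ exactly when $\tau=\rho$. In the second case order $1$ would require $e^{\pi a/6}\in\Gamma$, but this element has order $12$.
\end{proof}

For $p=xo$, the boundaries of these discs are the loops
\[
s\mapsto xe^{sa}o\qquad(0\leq s\leq\rho,\ a\in C).
\]
Let $\gamma_p$ be their sum, as a $1$-cycle, and let $|\gamma_p|$ be their union, which is a connected graph containing $p$.

Adding a second marked point, we obtain
\[
\M_2\cong\big((G\times C)/\Gamma\big)\times(0,\rho),\qquad\ev_-[x,a,s]=xo,\qquad\ev_+[x,a,s]=xe^{sa}o.
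\]
This manifold is \emph{connected}, because $\Gamma$ is transitive on $C$. Hence the fibres of $\ev_-$ are all oriented by $\diff s$ or all oriented by $-\diff s$, and the same holds for $\ev_+$. This is all we need to know about the signs of discs.

\subsection{A Schwarz lemma}

\begin{lem}\label{lemSchwarz}
Let $u$ be a holomorphic disc of index $2m$.
\begin{enumerate}[label=(\roman*)]
\item The path $u|_{\pd D}$ has length at most $m\pi/r$.
\item Suppose that $u(\pd D)\subset e^{\R a}o$ for a unit vector $a$, and that neither $a$ nor $-a$ is in $C$. Then the length is at most $m\pi/6$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $B$ be a Blaschke product of degree $m$ with the same zeros as $\sigma\circ u$. Away from these zeros put
\[
h(z)=2r\log\norm{A(z)}+\log|B(z)|,
\]
where $A$ is a local lift of $u$. This is well-defined because $\Gamma$ is unitary, and it is subharmonic because $A$ is holomorphic. It vanishes on $\pd D$, where $A$ is unitary. Since $|B|\asymp|\sigma\circ u|$, Lemma~\ref{lemSigma}(i) shows that $h$ is bounded above. By the maximum principle $h\leq0$.

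At a boundary point $e^{i\theta}$ put $\xi=A^{-1}\pd_\theta A\in\su$, so that $|\xi|$ is the speed of $u|_{\pd D}$. By the Cauchy--Riemann equation,
\[
A(e^{-\eps+i\theta})=A(e^{i\theta})\big(1+i\eps\xi+O(\eps^2)\big),
\]
and $i\xi$ is hermitian with eigenvalues $\pm|\xi|$. Hence for small $\eps>0$
\[
0\geq h(e^{-\eps+i\theta})=\eps\big(2r|\xi|-\pd_\theta\arg B\big)+O(\eps^2).
\]
So $2r|\xi|\leq\pd_\theta\arg B$. The right-hand side has integral $2\pi m$ over $\pd D$.

(ii) Now $\alpha$ is a multiple of $a$ on $\pd D$, and hence everywhere. Solving $A'=\alpha A$ from the boundary, we see that the lifts $A$ can be taken in $e^{\C a}$. By Lemma~\ref{lemSigma}(ii), the argument above applies with $12$ in place of $2r$.
\end{proof}

\subsection{Bubbled configurations}

\begin{lem}\label{lemBubble}
Consider a stable $J$-holomorphic disc of index $4$ with two boundary marked points, mapping to $o$ and to a point $q\notin|\gamma_o|$. It lies either in $\M_4$ or in $\M_2\times_L\M_2$. In the second case $|\gamma_o|$ meets $|\gamma_q|$.
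\end{lem}
\begin{proof}
Look at the chain of disc components joining the two marked points. If its total index were $0$ or $2$, then $q$ would lie on $|\gamma_o|$. So its total index is $4$, and by monotonicity all components off the chain are constant. Stability now rules out constant components altogether. If the chain has two components, the node maps to $|\gamma_o|\cap|\gamma_q|$.
\end{proof}

Let $\N=\ev_-^{-1}(o)\subset\M_4$, an oriented $3$-manifold. Call $q\in L$ \emph{generic} if it is a regular value of $\ev_+\colon\N\to L$ and $|\gamma_q|$ is disjoint from $|\gamma_o|$. The second condition can only fail at the points $e^{sa}e^{tb}o$ with $a,b\in C$. So by Sard's theorem almost every $q$ is generic.

By Lemma~\ref{lemBubble} and Gromov compactness, a generic $q$ has finitely many preimages in $\N$. Let $N(q)$ be their signed count.

\section{The pearl complex}
\label{secPearl}

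\subsection{The determinant}

Take a Morse function with a unique local maximum $p$ and a unique local minimum $q$, with signs chosen so that these represent the orientation class and $1$ in Morse cohomology. The odd part of the pearl differential has the block form
\begin{equation}\label{eqMatrix}
\begin{pmatrix}M&\mathbf{c}\\ \mathbf{b}&n\end{pmatrix}\colon C^1\oplus\Z p\longrightarrow C^2\oplus\Z q.
\end{equation}
Here $M$ comes from $\diff_0$, the row $\mathbf{b}$ and column $\mathbf{c}$ come from $\diff_1$, and $n$ comes from $\diff_2$. The kernel and cokernel of $M$ are $H^1(L;\Z)$ and $H^2(L;\Z)$, so $M$ is square and $|\det M|=l$. Define
\[
\kappa=n-\mathbf{b}M^{-1}\mathbf{c}\in\Q.
\]

\begin{lem}\label{lemDet}
The number $\kappa$ is independent of the Morse data and of the almost complex structure. If $\kappa\neq0$, then:
\begin{enumerate}[label=(\roman*)]
\item $HF^1(L,L;\Z)=0$, and $HF^0(L,L;\Z)$ has order $l|\kappa|$;
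\item the subgroup of $HF^0(L,L;\Z)$ generated by the unit has index dividing $l$;
\item for any field $k$, both $HF^0(L,L;k)$ and $HF^1(L,L;k)$ have the same dimension as $HF^0(L,L;\Z)\otimes k$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $\hat p=p-M^{-1}\mathbf{c}$ is the only one in $p+C^1\otimes\Q$ whose differential is a multiple of $q$, and $\diff\hat p=\kappa q$. The comparison map of \ref{Fpearl} to a second such complex sends $q$ to $q'$, and sends $p+C^1\otimes\Q$ into $p'+(C')^1\otimes\Q$. It therefore sends $\hat p$ to $\hat p'$, so $\kappa=\kappa'$.

The matrix \eqref{eqMatrix} has determinant $\kappa\det M$. If this is non-zero then the matrix is injective, and $\diff^2=0$ forces $\diff$ to vanish on even cochains. So over any coefficients $HF^1$ and $HF^0$ are the kernel and cokernel of the square matrix \eqref{eqMatrix}. This gives (i) and (iii). The quotient of $HF^0$ by the class of $q$ is a quotient of $\coker M$, which gives (ii).
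\end{proof}

\subsection{Linking numbers}

Disjoint $1$-cycles in the rational homology sphere $L$ have a linking number $\lk\in\Q$.

\begin{lem}[cf.~\cite{We,Sun}]\label{lemLink}
For every generic $q$ we have $\kappa=\pm N(q)\pm\lk(\gamma_o,\gamma_q)$, with two signs independent of $q$.
\end{lem}
\begin{proof}
The graphs $|\gamma_q|$ and $|\gamma_o|$ have disjoint handlebody neighbourhoods. What is left of $L$ is a connected cobordism between two connected surfaces, so it can be built from $1$-handles followed by $2$-handles. This gives a Heegaard splitting $L=U_-\cup U_+$, with $|\gamma_q|$ in the interior of $U_-$ and $|\gamma_o|$ in the interior of $U_+$. Choose a self-indexing Morse--Smale pair which induces this splitting, with its only minimum at $q$ and its only maximum at $p=o$.

Next choose $J'$ as in \ref{Fpearl} and close to $J$. By Lemmas~\ref{lemSphere} and~\ref{lemBubble}, there are no bubbled $J$-holomorphic configurations of index $2$ through $o$ or $q$, and none of index $4$ through both. The smooth discs with these constraints are cut out transversely. By Gromov compactness and the implicit function theorem, the corresponding $J'$-holomorphic discs are thus small deformations of the $J$-holomorphic ones, with the same orientations. In particular the index $2$ discs through $o$ and $q$ sweep out cycles homotopic to $\gamma_o$ within $U_+$, and to $\gamma_q$ within $U_-$.

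A trajectory contributing to $n$ is either one index $4$ disc through $o$ and $q$, or an index $2$ disc through $o$ joined by an upward flowline to an index $2$ disc through $q$. The second kind does not occur, since no upward flowline runs from $U_+$ to $U_-$. So $n=\pm N(q)$.

For each critical point $y$ of index $1$, let $E_y$ be the part of its ascending manifold in $U_-$. For each $x$ of index $2$, let $E_x$ be the part of its descending manifold in $U_+$. These are complete systems of meridian discs, and $\gamma\mapsto\sum_x(\gamma\cdot E_x)\,x$ identifies $H_1(U_+;\Z)$ with $C^2$. The definition of the differential, together with the connectedness of $\M_2$, gives
\[
My=\pm[\pd E_y],\qquad\mathbf{c}=\pm[\gamma_o],\qquad\mathbf{b}y=\pm E_y\cdot\gamma_q.
\]
So the rational chain $\sum_y(M^{-1}\mathbf{c})_yE_y$ can be completed, by a $2$-chain in $U_+$, to a chain with boundary $\pm\gamma_o$. Intersecting with $\gamma_q$ gives $\lk(\gamma_o,\gamma_q)=\pm\mathbf{b}M^{-1}\mathbf{c}$.
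\end{proof}

\subsection{Averaging}

\begin{prop}\label{propMean}
The function $N$ is integrable, and $\displaystyle\kappa=\pm\frac{|\Gamma|}{2\pi^2}\int_LN\,\vol$.
\end{prop}
\begin{proof}
Since $\vol(L)=2\pi^2/|\Gamma|$, Lemma~\ref{lemLink} reduces us to showing that $\lk(\gamma_o,\gamma_q)$ is integrable in $q$, with integral zero.

Choose a smooth rational $2$-chain in $L$ with boundary $\gamma_o$, and let $Z$ be its full preimage in $G$. For almost every $x\in G$, the number $\lk(\gamma_o,\gamma_{xo})$ is the sum, over $a\in C$, of the intersection numbers of $Z$ with the arcs $xe^{[0,\rho]a}$. The term for $a$ is, up to a fixed sign, the signed number of preimages of $x$ under
\[
\Psi_a\colon Z\times[0,\rho]\to G,\qquad(z,t)\mapsto ze^{-ta}.
\]
By the change of variables formula this term is integrable in $x$, and its integral is
\[
\pm\int_{Z\times[0,\rho]}\Psi_a^*\vol=\pm\rho\int_Z\iota_a\vol.
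\]
Here $a$ also denotes the left-invariant vector field, and we used that its flow preserves $\vol$. The right-hand side is linear in $a$, and $\sum_{a\in C}a=0$.
\end{proof}

\section{Index $4$ discs and computation of Floer cohomology}
\label{secVolume}

\subsection{Lifting to the three-sphere}

For $u\in\N$, lift the anticlockwise boundary arc from $-1$ to $1$ to a path in $G$ starting at the identity. Let $\lev(u)$ be its endpoint. This defines a smooth map $\lev\colon\N\to G$ which lifts $\ev_+$.

For almost every $g\in G$ the point $go$ is generic, and we let $\widetilde N(g)$ be the signed count of $\lev^{-1}(g)$. Then
\begin{equation}\label{eqLift}
N(go)=\sum_{h\in\Gamma}\widetilde N(gh).
\end{equation}
Let $K=\bigcup_{a\in C}e^{\R a}\Gamma$ be the preimage of $|\gamma_o|$ in $G$. It is a finite union of great circles.

\begin{lem}\label{lemMiss}
If $g\notin K$ is at distance less than $\pi/6$ from $-1\in G$, then $g$ is not in the image of $\lev$.
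\end{lem}
\begin{proof}
Suppose that $g=\lev(u)$. The whole boundary of $u$ lifts to a path which runs from $1$, through $g$, to an element $h\in\Gamma$. By Lemma~\ref{lemSchwarz}(i) it has length at most $2\pi/r$. Since $g$ is at distance more than $5\pi/6$ from $1$, this is impossible for $r\geq3$.

If $r=2$, then less than $\pi/6$ of the length remains after $g$, so $h$ is at distance less than $\pi/3$ from $-1$. Distinct elements of $\Gamma$ are at least $\pi/3$ apart in this case, so $h=-1$. A path of length at most $\pi$ from $1$ to $-1$ has length exactly $\pi$ and lies on a great circle $e^{\R a}$. By Lemma~\ref{lemSchwarz}(ii), one of $\pm a$ is in $C$. So $g\in K$, a contradiction.
\end{proof}

\subsection{The surface of broken discs}

By Lemma~\ref{lemIndTwo}, the broken discs whose first marked point maps to $o$ form one open square for each pair $(a,b)\in C\times C$. The lifted boundary arc of such a broken disc ends at
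\[
Q_{ab}(s,t)=e^{sa}e^{tb},\qquad(s,t)\in(0,\rho)^2.
\]
Since $\M_2$ is connected, the fibre product orientation on each square is $\pm\diff s\wedge\diff t$, with a sign independent of $(a,b)$. Extend $Q_{ab}$ to the closed square. If $b=\pm a$ its image lies in $K$, and we discard it. The others form a $2$-chain
\[
\Sigma=\sum_{a,b\in C,\ b\neq\pm a}Q_{ab}.
\]

\begin{lem}\label{lemCycle}
The chain $\Sigma$ is a cycle in $G\setminus\{-1\}$, and the edges of its squares lie in $K$.
\end{lem}
\begin{proof}
The real part of $Q_{ab}(s,t)$ is $\cos s\cos t-\ip{a}{b}\sin s\sin t$. This is greater than $-1$, since $s,t\in[0,\pi/2]$ and $|\ip{a}{b}|<1$.

Put $b'=e^{\rho a}be^{-\rho a}\in C$, so that $e^{\rho a}e^{tb}=e^{tb'}e^{\rho a}$. Writing each edge as a path with parameter $t\in[0,\rho]$, we have
\[
\pd Q_{ab}=[e^{ta}]-[e^{tb}]+[e^{tb'}e^{\rho a}]-[e^{ta}e^{\rho b}].
\]
All four edges lie in $K$. The maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(b',a)$ both permute the pairs occurring in $\Sigma$. So in the sum the first terms cancel the second, and the third cancel the fourth.
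\end{proof}

Since $G\setminus\{-1\}\cong\R^3$, the cycle $\Sigma$ bounds a smooth $3$-chain $\Omega$ in $G\setminus\{-1\}$. The multiplicity of $\Omega$ at almost any point $g$ is the winding number of $\Sigma$ about $g$. Up to a fixed sign, it is the intersection number of $\Sigma$ with a path to $g$ from a point near $-1$.

\begin{prop}\label{propWind}
Almost everywhere, $\widetilde N$ is $\pm$ the multiplicity of $\Omega$. Consequently
\[
\int_LN\,\vol=\int_G\widetilde N\,\vol=\pm\int_\Omega\vol.
\]
\end{prop}
\begin{proof}
Take $g\in G$ with $go$ generic. Take $g_0\notin K$, also with $g_0o$ generic, so close to $-1$ that it lies outside $\Omega$ and Lemma~\ref{lemMiss} applies. As $K$ has codimension $2$, we can join $g_0$ to $g$ by an embedded path $\eta$ which avoids $K$. We choose $\eta$ so that the path $(o,\eta o)$ in $L\times L$ is transverse as in \ref{Fglue}.

Then $\lev^{-1}(\eta)$ is an oriented $1$-manifold. It has no points over $g_0$, so its boundary is $\lev^{-1}(g)$. By Lemma~\ref{lemBubble}, a sequence in $\lev^{-1}(\eta)$ with no convergent subsequence has a broken disc as a Gromov limit. The lifted boundary arcs converge, so this limit is a point $(s,t)$ of one of the squares, with $Q_{ab}(s,t)\in\eta$. Here $b\neq\pm a$, since $\eta$ avoids $K$.

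Conversely, by \ref{Fglue} each such point is the limit of exactly one end of $\lev^{-1}(\eta)$. Its sign as a boundary point is $\pm$ its sign as an intersection of $\eta$ with $Q_{ab}$, uniformly in $(a,b)$. Adding these points makes the $1$-manifold compact, and counting its boundary gives $\widetilde N(g)=\pm\,\eta\cdot\Sigma$.

This proves the first statement. The second follows from \eqref{eqLift} and the change of variables formula.
\end{proof}

\subsection{The enclosed volume}

Write a point of $G$ as $\cos\theta+y$, where $\theta\in[0,\pi]$ is its distance from $1$ and $y\in\su$ has length $\sin\theta$. Let $\nu$ be the pullback of the area form of the unit sphere under $y/|y|$. Up to sign the volume form is $\sin^2\theta\,\diff\theta\wedge\nu$, which has the primitive
\[
\beta=\tfrac12(\theta-\sin\theta\cos\theta)\,\nu.
\]
Both $\beta$ and $\theta^2$ are smooth on $G\setminus\{-1\}$, including at $1$.

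For $a,b\in C$ let $\theta_{ab}$ be the distance from $1$ to $e^{\rho a}e^{\rho b}$, so that
\begin{equation}\label{eqTheta}
\cos\theta_{ab}=\cos^2\rho-\ip{a}{b}\sin^2\rho.
\end{equation}

\begin{lem}\label{lemSquare}
If $b\neq\pm a$ then $\displaystyle\int_{Q_{ab}}\beta=\tfrac14\Big(\theta_{ab}^2-2\rho^2\big(1+\ip{a}{b}\big)\Big)$.
\end{lem}
\begin{proof}
Put $\lambda=\ip{a}{b}$. The real and imaginary parts of $e^{sa}e^{tb}$ are
\begin{align*}
f&=\cos s\cos t-\lambda\sin s\sin t,\\
y&=(\sin s\cos t)\,a+(\cos s\sin t)\,b+(\sin s\sin t)\,a\times b.
\end{align*}
Differentiating, and using $\det(a,b,a\times b)=1-\lambda^2$, we find
\[
ff_{st}-f_sf_t=-\lambda,\qquad f_{st}+\lambda f=(1-\lambda^2)\sin s\sin t=-\det(y,y_s,y_t).
\]
Now substitute $f=\cos\theta$, working in the open square, where $0<\theta<\pi$. The first identity becomes
\begin{equation}\label{eqLambda}
\theta_s\theta_t+\theta_{st}\sin\theta\cos\theta=\lambda.
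\end{equation}
Using this to eliminate $\lambda$, we get $f_{st}+\lambda f=-\theta_{st}\sin^3\theta$. So the second identity says that
\[
Q_{ab}^*\nu=\frac{\det(y,y_s,y_t)}{\sin^3\theta}\,\diff s\wedge\diff t=\theta_{st}\,\diff s\wedge\diff t.
\]
Applying \eqref{eqLambda} once more,
\[
Q_{ab}^*\beta=\tfrac12(\theta\theta_{st}+\theta_s\theta_t-\lambda)\,\diff s\wedge\diff t=\tfrac14\big(\theta^2-2\lambda st\big)_{st}\,\diff s\wedge\diff t.
\]
The integral is therefore an alternating sum over the corners $(0,0)$, $(\rho,0)$, $(0,\rho)$ and $(\rho,\rho)$, where $\theta$ takes the values $0$, $\rho$, $\rho$ and $\theta_{ab}$.
\end{proof}

\begin{prop}\label{propFormula}
We have $\kappa=\pm|\Gamma|S/8$, where
\[
S=\sum_{a,b\in C,\ b\neq\pm a}\left(\frac{2\big(1+\ip{a}{b}\big)}{r^2}-\frac{\theta_{ab}^2}{\pi^2}\right).
\]
\end{prop}
\begin{proof}
By Propositions~\ref{propMean} and~\ref{propWind} and Stokes' theorem,
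\[
\kappa=\pm\frac{|\Gamma|}{2\pi^2}\int_\Sigma\beta.
\]
By Lemma~\ref{lemSquare} the integral equals $-\pi^2S/4$.
\end{proof}

\subsection{The Floer cohomology}

The following table lists the ordered pairs $(a,b)$ with $b\neq\pm a$, the angles given by \eqref{eqTheta}, and the resulting values of $S$ and $|\kappa|$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccccc}\toprule
$C$ & pairs & $\ip{a}{b}$ & $\theta_{ab}$ & $S$ & $|\kappa|$ & $l|\kappa|$\\ \midrule
$\tri$ & $6$ & $-1/2$ & $\pi/3$ & $6\big(\frac14-\frac19\big)=\frac56$ & $\frac54$ & $5$\\
$T$ & $12$ & $-1/3$ & $\pi/3$ & $12\big(\frac4{27}-\frac19\big)=\frac49$ & $\frac43$ & $4$\\
$O$ & $24$ & $0$ & $\pi/3$ & $24\big(\frac18-\frac19\big)=\frac13$ & $2$ & $4$\\
$I$ & $60$ & $1/\sqrt5$ & $\pi/3$ & $60\big(\frac4{25}-\frac19-\frac1{25}\big)=\frac8{15}$ & $8$ & $8$\\
 & $60$ & $-1/\sqrt5$ & $\pi/5$ & & & \\ \bottomrule
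\end{tabular}
\end{center}

\begin{proof}[Proof of Theorems~\ref{thmPrimes} and~\ref{thmHF}]
In each case $\kappa\neq0$. By Lemma~\ref{lemDet}(i), $HF^1(L,L;\Z)$ vanishes, and the ring $R=HF^0(L,L;\Z)$ has order $5$, $4$, $4$ and $8$ for $\tri$, $T$, $O$ and $I$ respectively.

For $\tri$, $T$ and $I$ this order is coprime to $l$, which is $4$, $3$ and $1$ respectively. By Lemma~\ref{lemDet}(ii) the unit generates $R$ additively. So $R$ is $\Z/(5)$, $\Z/(4)$ and $\Z/(8)$ in these cases.

For $O$ the ring $R/2R$ is non-zero, because $R$ has order $4$. By \ref{FQH} it receives a unital homomorphism from $\Z[E]/(2,E^2-E-1)\cong\F_4$. A unital homomorphism from a field to a non-zero ring is injective. Comparing orders, we get $R=R/2R\cong\F_4\cong\Z[x]/(2,x^2+x+1)$.

Finally let $k$ be a field. Then $R\otimes k$ vanishes unless $k$ has characteristic $5$ (for $\tri$) or $2$ (for $T$, $O$ and $I$). In that characteristic it has dimension $2$ for $O$, and dimension $1$ otherwise. Lemma~\ref{lemDet}(iii) now gives Theorem~\ref{thmPrimes} and the last statement of Theorem~\ref{thmHF}.
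\end{proof}

\end{document}
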